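\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}

\title[The number variance of random normal matrices]{A short proof of universality for the number variance of random normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_A^{(n)}$ count the eigenvalues of an $n\times n$ random normal matrix with potential $Q$ that fall in a Borel set $A$, compactly contained in the interior of the droplet. Marzo, Molag and Ortega-Cerd\`a proved that
\[
\lim_{n\to\infty}\frac1{\sqrt n}\Var N_A^{(n)}=\frac1{2\pi\sqrt\pi}\int_{\partial_*A}\sqrt{\Delta Q}\,d\mathcal H^1 .
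\]
We give a short proof. The standard deviation of $N_A^{(n)}$ is an $L^2$ norm of the correlation kernel, and one application of H\"ormander's estimate puts the modulus of that kernel within bounded $L^2$ distance of a Gaussian. The triangle inequality leaves an explicit integral, whose limit follows from the Gauss--Green formula. The proof uses no pointwise kernel asymptotics, no off-diagonal decay estimate and no smoothing of $A$. It needs three derivatives of $Q$ in place of real analyticity.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q:\C\to\mathbb R$ be a $C^2$ function such that
\begin{equation}\label{eq:growth}
\liminf_{|z|\to\infty}\frac{Q(z)}{\log|z|^2}>1 .
\end{equation}
In the \emph{random normal matrix} model with potential $Q$, the joint law of the eigenvalues $z_1,\dots,z_n$ is proportional to
\[
\prod_{i<j}|z_i-z_j|^2\prod_{j=1}^n e^{-nQ(z_j)}\,dA(z_j),
\]
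where $dA=\pi^{-1}dm_2$ and $m_2$ is planar Lebesgue measure. For large $n$ they fill the \emph{droplet} $S_Q$. This compact set is the support of the equilibrium measure $\sigma_Q$, the minimizer of $\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu(w)+\int Q\,d\mu$ among probability measures $\mu$. Throughout, $\Delta=\partial\bar\partial$ is one quarter of the usual Laplacian.

If $p_0,\dots,p_{n-1}$ is an orthonormal basis of the polynomials of degree less than $n$ in $L^2(e^{-nQ}dA)$, then the eigenvalues form a determinantal point process with \emph{correlation kernel}
\[
\mathcal K_n(z,w)=e^{-\frac n2(Q(z)+Q(w))}\sum_{j=0}^{n-1}p_j(z)\overline{p_j(w)} .
\]
The number $N_A^{(n)}$ of eigenvalues in a Borel set $A$ therefore has variance $\int_A\mathcal K_n(w,w)\,dA-\int_A\int_A|\mathcal K_n|^2\,dA\,dA$. Orthonormality gives $\mathcal K_n(w,w)=\int_\C|\mathcal K_n(z,w)|^2dA(z)$, so this \emph{number variance} equals
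\begin{equation}\label{eq:var}
\Var N_A^{(n)}=\int_A\int_{A^c}|\mathcal K_n(z,w)|^2\,dA(z)\,dA(w).
\end{equation}

For the Ginibre ensemble $Q(z)=|z|^2$, Rider \cite{Rider} found the asymptotics of \eqref{eq:var} for annuli and angular sectors. Lin \cite{Lin} and Levi, Marzo and Ortega-Cerd\`a \cite{LMO} treated arbitrary sets of finite perimeter in the bulk of the same ensemble. Akemann, Byun and Ebke \cite{ABE} proved universality for radial potentials and centered discs, and Akemann, Duits and Molag \cite{ADM} obtained the order $\sqrt n$ for general potentials and regular sets. On compact K\"ahler manifolds, the corresponding law for smooth domains is due to Charles and Estienne \cite{CE}.

The result for general potentials and general sets is the main theorem of Marzo, Molag and Ortega-Cerd\`a \cite[Theorem 1.1]{MMO}. In it, $\mathcal H^1$ is one-dimensional Hausdorff measure, and the measure theoretic boundary $\partial_*A$ consists of the points at which $A$ has neither Lebesgue density $0$ nor Lebesgue density $1$.

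\begin{theorem}\label{thm:main}
Let $Q\in C^2(\C)$ satisfy \eqref{eq:growth}, and suppose that $Q$ is $C^3$ with $\Delta Q>0$ in the interior $\mathring S_Q$ of the droplet. Then every Borel set $A\Subset\mathring S_Q$ satisfies
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1{\sqrt n}\Var N_A^{(n)}=\frac1{2\pi\sqrt\pi}\int_{\partial_*A}\sqrt{\Delta Q(z)}\,d\mathcal H^1(z),
\end{equation}
as an identity in $[0,\infty]$.
\end{theorem}

In \cite{MMO} the potential is assumed real analytic in $\mathring S_Q$, with $\Delta Q>0$ on $S_Q$, so Theorem \ref{thm:main} contains their statement. Their proof starts from two substantial theorems of Berman \cite{Berman} and Ameur, Hedenmalm and Makarov \cite{AHM}: an expansion of $\mathcal K_n$ near the diagonal, and exponential decay away from it. After a truncation at distance $n^{-1/2}\log n$, they establish a formula in the style of \cite{BBM,Davila} for smooth test functions. They then reach indicators through two regularization arguments, one for each inequality.

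The purpose of this paper is to prove the theorem without these steps. By \eqref{eq:var}, the \emph{standard deviation} of $N_A^{(n)}$ is the norm of $\mathcal K_n$ in $L^2(A^c\times A)$. We need this norm only up to $o(n^{1/4})$. An error of bounded $L^2$ norm in the kernel is thus harmless, wherever it is located and however rough $A$ is. Put
\[
G_n(z,w)=n\Delta Q(w)\,e^{-\frac n2\Delta Q(w)|z-w|^2}.
\]
The following lemma is the only estimate on the kernel that we use.

\begin{lemma}\label{lem:key}
Let $Q$ be as in Theorem \ref{thm:main} and let $K\subset\mathring S_Q$ be compact. There is a constant $C$, depending only on $Q$ and $K$, such that
\[
\int_\C\bigl(|\mathcal K_n(z,w)|-G_n(z,w)\bigr)^2\,dA(z)\le C
\qquad\text{for all } w\in K,\ n\ge1 .
\]
\end{lemma}

For analytic $Q$ the lemma could be deduced from the estimates in \cite[Section 2]{AHM}, where Gaussian convergence in an integral norm also appears. It is much easier than those estimates, however. We write down a function whose projection onto the polynomials is exactly a multiple of the kernel, and apply H\"ormander's estimate to it once. This is the lowest order case of the classical method of peak sections and local reproducing kernels, due to Tian \cite{Tian} and Berman, Berndtsson and Sj\"ostrand \cite{BBS}. For the Ginibre ensemble, where the kernel is explicit, a reduction of the variance to a Gaussian integral is already in \cite{Lin}.

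The proof of Theorem \ref{thm:main} quotes three classical results, each stated where it is needed: Frostman's conditions for $\sigma_Q$, H\"ormander's estimate in one variable, and the De Giorgi--Federer description of sets of finite perimeter. The earlier proof depends on these too, directly or through the kernel estimates. The paper \cite{MMO} also contains a separate theorem on microscopic dilations of the droplet, which we do not consider.

Sections \ref{sec:kernels} and \ref{sec:perimeter} each contain one preliminary lemma, on Bergman projections and on sets of finite perimeter respectively. Lemma \ref{lem:key} is proved in Section \ref{sec:key} and Theorem \ref{thm:main} in Section \ref{sec:main}. From now on $Q$ is as in Theorem \ref{thm:main}, and $C,c$ denote positive constants that depend only on $Q$ and on the compact subset of $\mathring S_Q$ under discussion.

\section{Correlation kernels and Bergman projections}\label{sec:kernels}

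Write $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ for the inner product and norm of $L^2(e^{-nQ}dA)$. The orthogonal projection onto the polynomials of degree less than $n$ is
\begin{equation}\label{eq:proj}
P_ng=\sum_{j=0}^{n-1}\langle g,p_j\rangle_n\,p_j .
\end{equation}

Frostman's conditions \cite[Theorem I.1.3]{ST} say that, for a suitable constant $c_Q$, the subharmonic function $\check Q(z)=c_Q+\int\log|z-w|^2\,d\sigma_Q(w)$ satisfies
\begin{equation}\label{eq:frostman}
\check Q\le Q\ \text{ on }\C,\qquad \check Q=Q\ \text{ on }S_Q .
\end{equation}
(The reference gives $\check Q\ge Q$ on $S_Q$ and $\check Q\le Q$ off a polar set. The sub-mean value inequality and the continuity of $Q$ remove the exceptional set.)

H\"ormander's estimate \cite[Theorem $2.2.1'$]{Hormander} reads as follows in the plane. Let $\varphi$ be subharmonic on $\C$, with $\Delta\varphi\ge\kappa$ as distributions for some continuous function $\kappa>0$. Then for each $f\in L^2_{\rm loc}$ there is $u\in L^2_{\rm loc}$ with $\bar\partial u=f$ and
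\begin{equation}\label{eq:hormander}
\int_\C|u|^2e^{-\varphi}\,dA\le\int_\C\frac{|f|^2}{\kappa}\,e^{-\varphi}\,dA,
\end{equation}
provided the right side is finite.

The next lemma is a well-known consequence of these two facts; see \cite[Section 4]{AHM}. We include its proof.

\begin{lemma}\label{lem:dbar}
Let $L\subset\mathring S_Q$ be compact. For all $n\ge1$ and all $g\in C^1(\C)$ supported in $L$,
\[
\|g-P_ng\|_n^2\le\frac Cn\,\|\bar\partial g\|_n^2 .
\]
\end{lemma}

\begin{proof}
Let $\ell(z)=\log(1+|z|^2)$ and $\varphi=(n-1)\check Q+\ell$. We have $\ell\le Q+C$ by \eqref{eq:growth}, and $\check Q\le\ell+C$ because $\sigma_Q$ is a compactly supported probability measure. With \eqref{eq:frostman} this gives
\[
\varphi\le nQ+C\ \text{ on }\C,\qquad \varphi\ge nQ-C\ \text{ on }L,\qquad \varphi\le n\ell+Cn\ \text{ on }\C .
\]
Fix a continuous function $0\le\theta\le1$, supported in $\mathring S_Q$ and equal to $1$ on $L$. Since $\check Q$ is subharmonic and agrees with $Q$ on $\mathring S_Q$,
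\[
\Delta\varphi\ge\kappa:=(n-1)\theta\,\Delta Q+(1+|z|^2)^{-2},
\]
and $\kappa\ge cn$ on $L$. By \eqref{eq:hormander} and the first two bounds on $\varphi$, there is a solution of $\bar\partial u=\bar\partial g$ with
\[
\|u\|_n^2\le C\int_\C|u|^2e^{-\varphi}\,dA\le\frac Cn\,\|\bar\partial g\|_n^2 .
\]
The function $g-u$ is entire. By the third bound on $\varphi$ it is square integrable against $(1+|z|^2)^{-n}dA$, so it is a polynomial of degree less than $n$. Hence $\|g-P_ng\|_n\le\|u\|_n$.
\end{proof}

\section{Sets of finite perimeter}\label{sec:perimeter}

We identify $\C$ with $\mathbb R^2$, denote the real scalar product by a dot, and write $x_+=\max(x,0)$. A bounded Borel set $A$ has \emph{finite perimeter} if the vectors $\int_A\nabla\phi\,dm_2$ stay bounded as $\phi$ ranges over the real functions in $C_c^1(\C)$ with $|\phi|\le1$. By theorems of De Giorgi and Federer \cite[Sections 5.8 and 5.11]{EG}, this happens if and only if $\mathcal H^1(\partial_*A)<\infty$. In that case there is a Borel field $\nu$ of unit vectors on $\partial_*A$ for which the Gauss--Green formula holds:
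\begin{equation}\label{eq:GG}
\int_A\nabla\phi\,dm_2=\int_{\partial_*A}\phi\,\nu\,d\mathcal H^1,\qquad \phi\in C_c^1(\C).
\end{equation}

We need to know how much of $A$ leaves $A$ under a small translation. Set
\[
A[v]=\{w\in A:\ w+v\notin A\}.
\]
For $\omega=1$ the following lemma is the known formula for the derivative of the covariogram; see Galerne \cite{Galerne}. A continuous weight causes no extra difficulty.

\begin{lemma}\label{lem:shift}
Let $A\subset\C$ be a bounded Borel set.
\begin{enumerate}
\item[(a)] Suppose that $\mathcal H^1(\partial_*A)<\infty$ and let $h\in\C$. Then $m_2(A[th])\le t|h|\,\mathcal H^1(\partial_*A)$ for $t>0$, and for every bounded continuous $\omega:\C\to[0,\infty)$,
\[
\lim_{t\downarrow0}\frac1t\int_{A[th]}\omega\,dm_2=\int_{\partial_*A}\omega\,(h\cdot\nu)_+\,d\mathcal H^1 .
\]
\item[(b)] If $\mathcal H^1(\partial_*A)=\infty$, then $m_2(A[th])/t\to\infty$ as $t\downarrow0$ for almost every $h\in\C$.
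\end{enumerate}
\end{lemma}

\begin{proof}
The difference quotient $D_t(w)=t^{-1}\bigl(\one_A(w)-\one_A(w+th)\bigr)$ has positive part $t^{-1}\one_{A[th]}$. For $\phi\in C_c^1(\C)$,
\begin{equation}\label{eq:quotient}
\begin{aligned}
\int_\C\phi D_t\,dm_2&=\int_A\frac{\phi(w)-\phi(w-th)}t\,dm_2(w)\\
&=\int_0^1\!\!\int_Ah\cdot\nabla\phi(w-sth)\,dm_2(w)\,ds .
\end{aligned}
\end{equation}

(a) By \eqref{eq:GG}, this becomes
\begin{equation}\label{eq:flux}
\int_\C\phi D_t\,dm_2=\int_0^1\!\!\int_{\partial_*A}\phi(w-sth)\,h\cdot\nu(w)\,d\mathcal H^1(w)\,ds .
\end{equation}
Each side is the integral of $\phi$ against a finite signed measure. The two measures agree on $C_c^1(\C)$, so \eqref{eq:flux} holds for all bounded Borel functions $\phi$. Taking $\phi=\omega\one_{A[th]}$, we get
\[
\frac1t\int_{A[th]}\omega\,dm_2\le\int_0^1\!\!\int_{\partial_*A}\omega(w-sth)\,(h\cdot\nu(w))_+\,d\mathcal H^1(w)\,ds .
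\]
For $\omega=1$ this gives the stated bound on $m_2(A[th])$. For general $\omega$, the right side tends to the asserted limit by dominated convergence.

For the opposite inequality take $\phi=\psi\omega$, where $\psi:\C\to[0,1]$ is continuous. Then
\[
\frac1t\int_{A[th]}\omega\,dm_2\ge\int_\C\psi\omega D_t\,dm_2\longrightarrow\int_{\partial_*A}\psi\omega\,h\cdot\nu\,d\mathcal H^1\qquad(t\downarrow0).
\]
It remains to let $\psi$ tend to $\one_{\{h\cdot\nu>0\}}$ in $L^1(\partial_*A,\mathcal H^1)$.

(b) Since $D_t$ has integral zero, $\int|D_t|\,dm_2=2m_2(A[th])/t$. Letting $t\downarrow0$ in \eqref{eq:quotient}, we find for $|\phi|\le1$ that
\[
\Bigl|h\cdot\int_A\nabla\phi\,dm_2\Bigr|\le2\liminf_{t\downarrow0}\frac{m_2(A[th])}t .
\]
If the right side were finite for two linearly independent vectors $h\in\mathbb R^2$, then $A$ would have finite perimeter. It is therefore infinite for all $h$ outside one line.
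\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

Fix $w\in K$ and write $\lambda=\Delta Q(w)$ and $\zeta=z-w$. Note that $c\le\lambda\le C$. Define a holomorphic polynomial $H$ and a real function $R$ by
\begin{equation}\label{eq:taylor}
\begin{gathered}
H(z)=\tfrac12Q(w)+\partial Q(w)\,\zeta+\tfrac12\partial^2Q(w)\,\zeta^2,\\
Q=H+\overline H+\lambda|\zeta|^2+R .
\end{gathered}
\end{equation}
Thus $R$ is the remainder in the second order Taylor expansion of $Q$ at $w$. Since $Q$ is $C^3$ in $\mathring S_Q$, we can choose $r>0$, independent of $w$, so that the closed $r$-neighborhood $L$ of $K$ lies in $\mathring S_Q$ and
\begin{equation}\label{eq:R}
|R|\le C|\zeta|^3,\qquad|\bar\partial R|\le C|\zeta|^2,\qquad|R|\le\tfrac12\lambda|\zeta|^2\qquad\text{for }|\zeta|\le r .
\end{equation}
Let $\chi=\chi(|\zeta|)$ be a fixed smooth cutoff with values in $[0,1]$, equal to $1$ for $|\zeta|\le r/2$ and to $0$ for $|\zeta|\ge r$. Then $|\bar\partial\chi|\le C|\zeta|^2$ and $1-\chi\le C|\zeta|^3$ on all of $\C$. Our test function is
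\[
g=n\lambda\,\chi\,e^{n(H+R)} .
\]

\smallskip
\emph{Step 1: the projection of $g$ is a multiple of the kernel.} By \eqref{eq:taylor},
\[
\overline g\,e^{-nQ}=n\lambda\,\chi\,e^{-n\lambda|\zeta|^2}\,e^{-nH},
\]
a radial function of $\zeta$ times a holomorphic function. For any polynomial $p$, the mean value property of $pe^{-nH}$ on circles around $w$ gives
\[
\langle p,g\rangle_n=\gamma\,p(w)\,e^{-\frac n2Q(w)},\qquad\text{where }\gamma=\int_\C n\lambda\,\chi\,e^{-n\lambda|\zeta|^2}\,dA .
\]
Here $1-e^{-n\lambda r^2/4}\le\gamma\le1$. Applying this to $p_0,\dots,p_{n-1}$ in \eqref{eq:proj}, we obtain
\begin{equation}\label{eq:step1}
e^{-\frac n2Q}P_ng=\gamma\,\mathcal K_n(\cdot,w).
\end{equation}

\smallskip
\emph{Step 2: $g$ is close to its projection.} We have $\bar\partial g=n\lambda(\bar\partial\chi+n\chi\,\bar\partial R)e^{n(H+R)}$. On the support of $\chi$, \eqref{eq:taylor} and \eqref{eq:R} show that
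\begin{equation}\label{eq:modulus}
\bigl|e^{n(H+R)}\bigr|\,e^{-\frac n2Q}=e^{\frac n2R-\frac n2\lambda|\zeta|^2}\le e^{-\frac n4\lambda|\zeta|^2}.
\end{equation}
Hence $|\bar\partial g|e^{-\frac n2Q}\le Cn^2|\zeta|^2e^{-\frac n4\lambda|\zeta|^2}$. Since
\[
\int_\C|\zeta|^{2k}e^{-\frac n2\lambda|\zeta|^2}\,dA=k!\Bigl(\frac2{n\lambda}\Bigr)^{k+1},
\]
Lemma \ref{lem:dbar} yields
\begin{equation}\label{eq:step2}
\|g-P_ng\|_n^2\le\frac Cn\cdot n^4\cdot n^{-3}=C .
\end{equation}

\smallskip
\emph{Step 3: the weighted modulus of $g$ is close to the Gaussian.} Write $G=G_n(\cdot,w)$, and let $\|\cdot\|$ be the norm of $L^2(dA)$. By \eqref{eq:modulus}, $|g|e^{-\frac n2Q}=\chi e^{\frac n2R}G$. From $|e^x-1|\le|x|e^{|x|}$ and \eqref{eq:R} we get, on all of $\C$,
\[
\bigl||g|e^{-\frac n2Q}-G\bigr|\le\bigl(\chi\,|e^{\frac n2R}-1|+1-\chi\bigr)G\le Cn^2|\zeta|^3e^{-\frac n4\lambda|\zeta|^2}.
\]
Therefore
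\begin{equation}\label{eq:step3}
\bigl\||g|e^{-\frac n2Q}-G\bigr\|^2\le Cn^4\cdot n^{-4}=C .
\end{equation}

\smallskip
Together, \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} give $\bigl\|\gamma|\mathcal K_n(\cdot,w)|-G\bigr\|\le C$. Since $\|G\|=\sqrt{n\lambda}$,
\[
\gamma\,\bigl\||\mathcal K_n(\cdot,w)|-G\bigr\|\le C+(1-\gamma)\|G\|\le C+e^{-n\lambda r^2/4}\sqrt{n\lambda}.
\]
The right side is bounded and $\gamma\ge1-e^{-\lambda r^2/4}\ge c$, which proves the lemma. \qed

\section{Proof of the bulk theorem: a comparison of norms}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a nonempty compact set $K$ with $A\subset K\subset\mathring S_Q$, and put
\[
W_n(A)=\int_A\int_{A^c}G_n(z,w)^2\,dA(z)\,dA(w).
\]
By \eqref{eq:var}, the triangle inequality in $L^2(A^c\times A)$ and Lemma \ref{lem:key},
\begin{equation}\label{eq:compare}
\Bigl|\sqrt{\Var N_A^{(n)}}-\sqrt{W_n(A)}\Bigr|\le C\sqrt{m_2(A)} .
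\end{equation}
After division by $n^{1/4}$ the right side tends to zero. It thus suffices to prove \eqref{eq:main} with $W_n(A)$ in place of the variance.

Let $a>0$ and $b$ be the minimum and maximum of $\Delta Q$ on $K$, and let $\lambda:\C\to[a,b]$ be a continuous function equal to $\Delta Q$ on $K$. The substitution $z=w+th$, with $t=n^{-1/2}$, gives
\begin{equation}\label{eq:W}
\frac{W_n(A)}{\sqrt n}=\frac1{\pi^2}\int_\C\biggl(\frac1t\int_{A[th]}\lambda(w)^2e^{-\lambda(w)|h|^2}\,dm_2(w)\biggr)dm_2(h).
\end{equation}

Suppose first that $\mathcal H^1(\partial_*A)=\infty$. The expression in parentheses is at least $a^2e^{-b|h|^2}m_2(A[th])/t$, so \eqref{eq:W} tends to infinity by Lemma \ref{lem:shift}(b) and Fatou's lemma. The right side of \eqref{eq:main} is infinite as well, because $\partial_*A\subset K$.

Suppose now that $\mathcal H^1(\partial_*A)<\infty$. Lemma \ref{lem:shift}(a) gives the limit of the expression in parentheses for each $h$, and bounds it by the integrable function $b^2e^{-a|h|^2}|h|\,\mathcal H^1(\partial_*A)$. By dominated convergence and Fubini's theorem,
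\[
\lim_{n\to\infty}\frac{W_n(A)}{\sqrt n}=\frac1{\pi^2}\int_{\partial_*A}\lambda^2\int_\C(h\cdot\nu)_+\,e^{-\lambda|h|^2}\,dm_2(h)\,d\mathcal H^1 .
\]
After a rotation, the inner integral is
\[
\int_0^\infty xe^{-\lambda x^2}\,dx\int_{-\infty}^\infty e^{-\lambda y^2}\,dy=\frac{\sqrt\pi}{2\lambda^{3/2}} .
\]
Since $\lambda=\Delta Q$ on $\partial_*A$, we obtain \eqref{eq:main}.
\end{proof}

\begin{remark}
When $\Delta Q$ is constant, the limit of \eqref{eq:W} is the heat content formula of Miranda, Pallara, Paronetto and Preunkert \cite{MPPP}, and also a case of D\'avila's theorem \cite{Davila}. The idea of computing such limits one translation at a time appears, for instance, in Kn\"upfer and Shi \cite[Appendix A]{KS}. Related formulas with continuous weights are proved by Stefani \cite{Stefani}.
\end{remark}

\begin{remark}
In \cite{MMO} the theorem is derived from a norm representation result for functions (Proposition 5.1 there). One can also go the other way. Let $f\in L^1(\C)$ be a real Borel function that vanishes outside a compact set $K\subset\mathring S_Q$. Put $A_s=\{f>s\}$ for $s>0$ and $A_s=\{f\le s\}$ for $s<0$. Then $A_s\subset K$, and
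\[
\frac1{2\sqrt n}\int_{\C^2}|f(z)-f(w)|\,|\mathcal K_n(z,w)|^2\,dA(z)\,dA(w)=\int_{\mathbb R}\frac{\Var N_{A_s}^{(n)}}{\sqrt n}\,ds .
\]
By \eqref{eq:compare}, \eqref{eq:W} and Lemma \ref{lem:shift}(a), the last integrand is at most $C(\mathcal H^1(\partial_*A_s)+m_2(A_s))$. By the coarea formula \cite[Theorem 3.40]{AFP}, this bound is integrable exactly when $f$ has bounded variation. In that case dominated convergence and the same formula give the limit $\frac1{2\pi\sqrt\pi}\int\sqrt{\Delta Q}\,d|Df|$, where $|Df|$ is the total variation measure of $f$. Otherwise the limit is infinite, by Fatou's lemma.
\end{remark}

\end{document}
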